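\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbf M}
\newcommand{\V}{\mathbf V}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
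\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Uniform soliton addition and removal for the cubic NLS in 1-d, and the stability of all multisolitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $N$-soliton states of the focusing cubic NLS and mKdV equations on the line. We show that (i) the maps which add and remove $N$ solitons are uniformly analytic on bounded sets in $H^s$, $s>-\frac12$, as Koch and Tataru conjectured in the smooth category; (ii) $N$-solitons are Lipschitz stable in $H^s$ with constants independent of the eigenvalues when $|s|<\frac12$, and this fails when $s\ge\frac12$; (iii) their second conjecture, that the isospectral foliation is uniformly smooth, is false.

The proofs rest on a formula for the iterated B\"acklund transform in terms of a Hankel matrix of contour moments of the Jost solutions. It involves neither the individual eigenvalues nor the scattering parameters.
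\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with the focusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
iu_t+u_{xx}+2|u|^2u=0
\end{equation}
and the focusing complex modified Korteweg--de Vries equation (mKdV)
\begin{equation}\label{mkdv}
u_t+u_{xxx}+6|u|^2u_x=0
\end{equation}
on the line. The two equations share the set $\M_N$ of pure $N$-soliton states. Koch and Tataru \cite{KT} proved that, for all $s>-\frac12$, this set is a uniformly smooth submanifold of $H^s$ and is uniformly stable. They allow multiple eigenvalues, but confine the eigenvalues to a compact subset of the upper half-plane $\C_+$. They left open whether their main tools, the soliton addition and removal maps, are uniformly smooth. In brief, we prove the following.

\begin{description}
\item[I. Regularity] Soliton addition and removal are uniformly analytic on bounded sets in $H^s$, for all $s>-\frac12$.
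\item[II. Stability] For $|s|<\frac12$ the stability theorem holds with no restriction on the eigenvalues. For $s\ge\frac12$ an upper bound on their modulus suffices, and cannot be dropped.
\item[III. Isospectral sets] The foliation of $\M_2$ by isospectral sets is not uniformly smooth.
\end{description}

The rest of the introduction makes these statements precise. Numbered references to \cite{KT} are to the arXiv version.

\subsection{The spectral problem and multisolitons}
To a state $u\in H^s$, $s>-\frac12$, we associate the Zakharov--Shabat system
\begin{equation}\label{zs}
\psi'=(-izJ+\bu)\psi,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \bu=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.
\end{equation}
Let $a_u(z)$ be the reciprocal of the transmission coefficient. It is holomorphic in $\C_+$, and its zeros, always counted with multiplicity, are the \emph{eigenvalues} of $u$. For $\bz=(z_1,\dots,z_N)\in\C_+^N$ put
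\[
b_\zeta(z)=\frac{z-\zeta}{z-\bar\zeta},\qquad b_\bz=\prod_{j=1}^N b_{z_j},\qquad \M_\bz=\{Q: a_Q=b_\bz\},\qquad \M_N=\bigcup_\bz\M_\bz .
\]
Throughout, $U$ is an open set with compact closure in $\C_+$. We write $\V_U^N$ for the set of states in $H^s$ with exactly $N$ eigenvalues in $U$, and $\M_U^N=\M_N\cap\V_U^N$.

We use the following facts about \eqref{nls} and \eqref{mkdv} in $H^s$, $s>-\frac12$. Both flows extend continuously from the Schwartz class to global flows on $H^s$ \cite{HKV}. They conserve $a_u$, bounded sets have bounded orbits, and small data satisfy
\begin{equation}\label{small}
\sup_t\|u(t)\|_{H^s}\lesssim\|u(0)\|_{H^s};
\end{equation}
see \cite{KT18}, and also \cite{KVZ}.

\subsection{Soliton addition and removal}
By iterating B\"acklund transforms, Koch and Tataru construct mutually inverse continuous maps
\[
\mathbf B_+:\V_U^0\times\M_U^N\to\V_U^N,\qquad \mathbf B_-:\V_U^N\to\V_U^0\times\M_U^N,
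\]
which commute with both flows \cite[Proposition 5.6, Theorems 6.1 and 6.4]{KT}. We write
\[
\mathbf B_-v=(\cR v,\cP v),\qquad \cA(u,v)=\mathbf B_+(u,\cP v).
\]
Thus $\cR$ removes the solitons, $\cP$ retains only the solitons, and $\cA$ is an extension of $\mathbf B_+$.

The bounds in \cite{KT} for $\mathbf B_-$, and for the dependence of $\mathbf B_+$ on the eigenvalues, require the scattering parameters to stay in a compact set. This excludes solitons that are far apart. Conjectures 1.7 and 6.6 of \cite{KT} assert that both maps are uniformly smooth without this restriction, when $\M_U^N$ carries the metric induced by $H^s$. We prove a stronger statement.

\begin{theorem}\label{t:reg}
Let $s>-\frac12$, $N\ge1$, $R>0$, and let $K\subset U$ be compact. There are $\rho,C>0$ with the following property. Suppose that $u\in\V_U^0$ and $v\in\V_U^N$ have $H^s$ norm at most $R$, and that the eigenvalues of $v$ in $U$ belong to $K$. Then the maps
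\[
(u',v')\mapsto\cA(u',v')-u',\qquad v'\mapsto\cR v'-v',\qquad v'\mapsto\cP v'
\]
extend holomorphically to the balls of radius $\rho$ about $u$ and $v$ in the complexification of $H^s$. The extensions take values in the complexification of $H^{s+1}$, where they are bounded by $C$.
\end{theorem}

By Cauchy's estimates the $k$-th derivatives are at most $C_1^{k+1}k!$. Multisolitons with eigenvalues in $K$ form a bounded set in $H^s$ (Lemma \ref{l:sol}), so the conjecture follows.

Near $\M_N$ we can also let the eigenvalues degenerate. The relevant scale is the size of the smallest soliton. For $Q\in\M_\bz$ define
\[
\mu(z)=(\im z)^{1/2}\jb z^s,\qquad \rho(Q)=\min\{1,\mu(z_1),\dots,\mu(z_N)\},
\]
where $\jb z=(1+|z|^2)^{1/2}$. We call $(s,\Lambda)$ \emph{admissible} if
\[
s>-\tfrac12,\qquad 0<\Lambda\le\infty,\qquad\text{and}\quad \Lambda<\infty\ \text{ when }s\ge\tfrac12 .
\]

\begin{theorem}\label{t:deg}
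Let $(s,\Lambda)$ be admissible and $N\ge1$. There are $c,C>0$, depending only on $s,\Lambda,N$, with the following property. Let $Q\in\M_\bz$ with $|z_j|\le\Lambda$, and $\rho=\rho(Q)$. Then $\bz$ has a neighborhood $U$ such that the $H^s$ balls of radius $c\rho$ about $0$ and $Q$ lie in $\V_U^0$ and $\V_U^N$ respectively. On these balls, in the $H^s$ norm,
\begin{equation}\label{deriv}
\|d^k\cA\|+\|d^k\cR\|+\|d^k\cP\|\le C^k\,k!\,\rho^{1-k},\qquad k\ge1 .
\end{equation}
Moreover, $\M_N$ is straightened by an analytic chart on the ball about $Q$, and this chart and its inverse obey the same bounds.
\end{theorem}

When $\rho<1$ the radius is optimal up to the constant, because $Q$ is within $O(\rho)$ of $\M_{N-1}$, again by Lemma \ref{l:sol}.

\subsection{Soliton stability}
In our stability theorem the scale $\rho(Q)$ no longer appears.

\begin{theorem}\label{t:stab}
Consider either \eqref{nls} or \eqref{mkdv}.

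a) Let $(s,\Lambda)$ be admissible and $N\ge1$. There are $\eps_0,C>0$, depending only on $s,\Lambda,N$, with the following property. Let $Q\in\M_\bz$ with $|z_j|\le\Lambda$, and let $w$ be a solution with $\|w(0)-Q\|_{H^s}\le\eps_0$. Then there is a pure $N$-soliton solution $\tilde Q$ such that
\begin{equation}\label{stab}
\sup_{t\in\R}\|w(t)-\tilde Q(t)\|_{H^s}\le C\|w(0)-Q\|_{H^s}.
\end{equation}
In particular, for $|s|<\frac12$ the constants are uniform on all of $\M_N$.

b) Let $s\ge\frac12$, $N=1$ and $Q=2\lambda\sech(2\lambda x)$ with $\lambda$ large. If \eqref{stab} holds for all sufficiently small perturbations of $Q$, then $C\gtrsim\lambda^{s-1/2}$ for $s>\frac12$, and $C\gtrsim(\log\lambda)^{1/2}$ for $s=\frac12$.
\end{theorem}

For large perturbations, Theorem \ref{t:reg} shows that solitons and radiation decouple in a bi-Lipschitz way for all time.

\begin{cor}\label{c:large}
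Let $v_1,v_2$ be solutions of the same equation whose initial data are like $v$ in Theorem~\ref{t:reg}. Then $u_j=\cR v_j$ and $Q_j=\cP v_j$ are solutions too, and uniformly in $t\in\R$,
\[
\|v_1(t)-v_2(t)\|_{H^s}\approx\|u_1(t)-u_2(t)\|_{H^s}+\|Q_1(t)-Q_2(t)\|_{H^s}.
\]
\end{cor}

Let us compare this with earlier work. Mizumachi and Pelinovsky \cite{MP} used the B\"acklund transform to prove the $L^2$ stability of one NLS soliton. Multisolitons with distinct eigenvalues were treated by Kapitula \cite{Kap} and Contreras--Pelinovsky \cite{CP} for NLS, and by Le Coz--Wang \cite{LW} for mKdV. Breathers were treated by Alejo--Mu\~noz \cite{AM}. For KdV there is the $H^{-1}$ theorem of Killip and Visan \cite{KV}. The closest result is \cite[Theorems 1.6 and 8.1]{KT}, which is \eqref{stab} with constants depending on a compact set $K\subset\C_+$ that contains $\bz$. Our results go beyond it in three respects:
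\begin{itemize}
\item The eigenvalues may approach the real axis, for every $s>-\frac12$.
\item They may also escape to infinity, in the optimal range $|s|<\frac12$.
\item There is a two-sided estimate for pairs of large solutions.
\end{itemize}
We do not determine how the constants depend on $N$.

\subsection{The isospectral foliation}
Conjecture 6.3 of \cite{KT} states that the sets $\M_\bz$ form a uniformly smooth foliation of $\M_U^N$. The leaves of such a foliation would have bounded curvature, and they do not.

\begin{theorem}\label{t:fol}
Let $s>-\frac12$ and $\bz=(i(1+\delta),i(1-\delta))$ with $\delta>0$ small. At some point of $\M_\bz$, the second fundamental form of $\M_\bz$ in $H^s$ has norm $\gtrsim(\delta\log\delta)^{-2}$.
\end{theorem}

\subsection{An outline of the paper}
Section \ref{s:jost} places the Jost matrix in a Banach algebra whose diagonal entries are bounded and whose off-diagonal entries decay. In Section \ref{s:maps} we express $\cA$ and $\cR$ through the inverse of a Hankel matrix over this algebra. This gives Theorem \ref{t:reg} in Section \ref{s:reg}. In Section \ref{s:deg} we adapt the algebra to the scale and frequency of each cluster of eigenvalues, and prove Theorem~\ref{t:deg}. Stability is treated in Section \ref{s:stab}, and the foliation in Section \ref{s:fol}.

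Several ideas are borrowed. Viewing B\"acklund transforms as refactorizations goes back to Zakharov and Shabat \cite{ZS}; see Terng and Uhlenbeck \cite{TU}. The matrix Blaschke products are Potapov's \cite{Pot}. Contours that enclose the eigenvalues were used by Zhou \cite{Zhou} and by Bilman and Miller \cite{BM}; for a recent use of factorization on contours for NLS see \cite{KWXZ}. The passage from bounds on $\mathbf B_\pm$ to stability follows \cite{KT}.

\section{The Jost matrix}\label{s:jost}

\subsection{Function spaces}
For $s>-\frac12$ let $Z^{s+1}$ be the Zhidkov space, with norm $\|f\|_{L^\infty}+\|f'\|_{H^s}$. It is a Banach algebra, and it multiplies $H^r$ for $|r|\le s+1$. We also use the Banach algebra $\cB$ with the dilation invariant norm
\[
\|f\|_\cB=\|f\|_{L^\infty}+\sup_{t\ne0}|t|^{-1/2}\|f(\cdot+t)-f\|_{L^2}.
\]
It contains the functions of bounded variation, and $H^r$ for $r>\frac12$. In both algebras, if $|f|\ge\delta$ then the norm of $1/f$ is controlled by $\delta$ and the norm of $f$. The first estimate below is classical.

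\begin{lemma}\label{l:B}
For $|r|<\frac12$,
\[
\|fg\|_{H^r}\lesssim\|f\|_\cB\|g\|_{H^r},\qquad \Big\|\int_{-\infty}^xgh\,dy\Big\|_\cB\lesssim\|g\|_{H^{-r}}\|h\|_{H^r}.
\]
\end{lemma}

\begin{proof}
The Littlewood--Paley pieces of $f$ satisfy $\|P_kf\|_{L^2}\lesssim2^{-k/2}\|f\|_\cB$ for $k\ge1$. By Bernstein's inequality,
\[
\|P_k(fg)\|_{L^2}\lesssim\|f\|_\cB\sum_{j\ge0}\min(1,2^{(j-k)/2})\|P_jg\|_{L^2}.
\]
This gives the first bound for $0<r<\frac12$. The case $r=0$ is trivial and $r<0$ follows by duality.

Let $F$ be the primitive in the second bound. It is bounded because $1_{(-\infty,x)}\in\cB$. For $\phi\in L^2$ we have
\[
\int(F(\cdot+t)-F)\phi=\int gh\phi_t,\qquad \phi_t(y)=\int_{y-t}^y\phi .
\]
Now $\|\phi_t\|_{L^\infty}\le|t|^{1/2}\|\phi\|_{L^2}$ and $\|\phi_t(\cdot+\tau)-\phi_t\|_{L^2}\le2\min(|t|,|\tau|)\|\phi\|_{L^2}$. Hence $\|\phi_t\|_\cB\lesssim|t|^{1/2}\|\phi\|_{L^2}$, and the first bound finishes the proof.
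\end{proof}

\subsection{Matrix algebras}
On $2\times2$ matrices define the multiplicative, antilinear involution
\[
\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}^{\#}=\begin{pmatrix}\bar\delta&-\bar\gamma\\-\bar\beta&\bar\alpha\end{pmatrix}.
\]
The complexification $H^s_\C$ of $H^s$ consists of all off-diagonal matrices with entries in $H^s$. The states are those with $\bu^\#=\bu$, and we identify $u$ with $\bu$.

Let $\cZ$ be $\cB$, $Z^{s+1}$ or a dilate of $Z^{s+1}$, and let $\cI$ be a Banach ideal in $\cZ$. Then
\[
\fA(\cZ,\cI)=\{f: f_{11},f_{22}\in\cZ,\ \ f_{12},\overline{f_{21}}\in\cI\}
\]
is a Banach algebra, with a $\#$-invariant norm. Our basic example is $\fA^s=\fA(Z^{s+1},H^{s+1})$.

\begin{lemma}\label{l:inv}
Let $H$ be an $N\times N$ matrix over $\fA=\fA(\cZ,\cI)$, and suppose that as a $2N\times2N$ matrix it satisfies $|\det H(x)|\ge\delta$ for all $x$. Then $H^{-1}$ has entries in $\fA$, with norms controlled by $\delta$ and $\|H\|$.
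\end{lemma}

\begin{proof}
By Cramer's rule the scalar entries of $H^{-1}$ are bounded in $\cZ$. If all entries of $H$ of type $(1,2)$ vanish, then so do those of its adjugate. Hence every monomial in an entry of type $(1,2)$ of the adjugate has a factor in $\cI$. Type $(2,1)$ is treated in the same way.
\end{proof}

\subsection{Jost solutions}
For $z\in\C_+$ the Jost matrix $m=m_\bu(x,z)$ is the solution in $\fA^s$ of
\begin{equation}\label{jost}
m'=-iz[J,m]+\bu m,\qquad m(-\infty)e_1=e_1,\qquad m(+\infty)e_2=e_2 .
\end{equation}
The columns of $me^{-izxJ}$ are the left and right Jost solutions $\psi_l,\psi_r$ of \eqref{zs}, and $\det m=a_\bu(z)$. Hence
\begin{equation}\label{limits}
m(-\infty)=\diag(1,a_\bu),\qquad m(+\infty)=\diag(a_\bu,1).
\end{equation}
The problem \eqref{jost} is equivalent to $m=I+\cG_z(\bu m)$, where
\[
(\cG_zk)(x)=\begin{pmatrix}\int_{-\infty}^xk_{11}\,dy&-\int_x^\infty e^{2iz(y-x)}k_{12}\,dy\\[1mm] \int_{-\infty}^xe^{2iz(x-y)}k_{21}\,dy&-\int_x^\infty k_{22}\,dy\end{pmatrix}.
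\]
Off the diagonal, $\cG_z$ acts by Fourier multipliers of size $O(\jb\eta^{-1})$, locally uniformly in $z$. For off-diagonal $\bw$ we have
\begin{equation}\label{entries}
(f\bw g)_{11}=f_{11}w_{12}g_{21}+f_{12}w_{21}g_{11},\qquad (f\bw g)_{12}=f_{11}w_{12}g_{22}+f_{12}w_{21}g_{12},
\end{equation}
and the other two entries are obtained by applying $\#$. Each diagonal term contains an off-diagonal entry of $f$ or $g$. Its primitive is therefore bounded, by Lemma \ref{l:B}, and we obtain
\begin{equation}\label{tri-s}
\|\cG_z(f\bw g)\|_{\fA^s}\lesssim\|f\|_{\fA^s}\|\bw\|_{H^s}\|g\|_{\fA^s}.
\end{equation}
Part a) of the next lemma is essentially \cite[Lemma 3.1]{KT}.

\begin{lemma}\label{l:jost}
a) The problem \eqref{jost} has a unique solution. The map $(\bu,z)\mapsto m_\bu(\cdot,z)$ is holomorphic from $H^s_\C\times\C_+$ to $\fA^s$. It is bounded for $\bu$ in bounded sets and $z$ in compact sets.

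b) If $u$ is a state, then the columns of $m$ have length at most $1$, and
\[
4\im z\,\|m_{12}\|_{L^2}^2=4\im z\,\|m_{21}\|_{L^2}^2=1-|a_u(z)|^2 .
\]
In particular $a_u\equiv1$ only for $u=0$.

c) As $\kappa\to\infty$, $a_u(i\kappa)\to1$ uniformly on bounded sets in $H^s$.
\end{lemma}

\begin{proof}
a) Fix $-\frac12<r<\min(s,0)$ and a small $\eps$. Split $\bu$ into a high frequency part that is small in $H^r$ and a part that is bounded in $L^2$. By Lemma \ref{l:B} we can then partition $\R$ into a bounded number of consecutive intervals $I_1,\dots,I_n$ with $\|1_{I_k}\bu\|_{H^r}\le\eps$.

On first columns of matrices in $\fA^r$, the operators $T_k\phi=\cG_z(1_{I_k}\bu\phi)$ have norm at most $\frac12$, by \eqref{tri-s}. Since $T_k\phi$ vanishes to the left of $I_k$, we have $T_jT_k=0$ for $j<k$. Thus $I-\sum T_k=(I-T_1)\cdots(I-T_n)$ has an inverse of norm at most $2^n$. The second column is symmetric. This proves a) with values in $\fA^r$. Finally, if $m\in\fA^r$ and $r'=\min(s,r+1)$, then $\bu m\in H^{r'}$, so $m\in\fA^{r'}$. Finitely many such steps reach $\fA^s$.

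b) By density we may take $u$ smooth. As $\bu$ is skew-Hermitian, $\partial_x|me_1|^2=-4\im z\,|m_{21}|^2$ and $\partial_x|me_2|^2=4\im z\,|m_{12}|^2$. Integrate and use \eqref{limits}.

c) We have $a_u(i\kappa)=a_{u_\kappa}(i)$ with $u_\kappa=\kappa^{-1}u(\cdot/\kappa)$, and $\|u_\kappa\|_{H^r}\le\kappa^{-r-1/2}\|u\|_{H^r}$ for $\kappa\ge1$.
\end{proof}

Suppose $a_\bu(z)\ne0$. By \eqref{jost} and \eqref{limits},
\begin{equation}\label{pert}
m_{\bu+\bw}=m_\bu n,\qquad n=I+\cG_z(m_\bu^{-1}\bw\,m_\bu n).
\end{equation}
For $\im z<0$ we set $m_\bu(z)=m_{\bu^\#}(\bar z)^\#$ and $\cG_zk=(\cG_{\bar z}k^\#)^\#$. This $m$ is holomorphic in $(\bu,z)$ and solves the same differential equation. The relations \eqref{tri-s} and \eqref{pert} remain valid.

\subsection{The B\"acklund transform}
We quote the following from \cite[Section 3.4]{KT}; see also \cite{CGHL}. If $\zeta$ is an eigenvalue of $v\in H^s$, then there are $u\in H^s$ and a nonzero solution $\psi$ of \eqref{zs} for $u$ at $z=\zeta$ such that
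\begin{equation}\label{back}
v=u+4\im\zeta\,\Pi_{12},\qquad m_v=(I-\Pi+b_\zeta\Pi)\,m_u,\qquad \Pi=\frac{\psi\psi^*}{|\psi|^2}.
\end{equation}
In particular $a_v=b_\zeta a_u$. By Lemma \ref{l:jost}b), every $Q\in\M_N$ arises from $0$ by $N$ such steps, and so is smooth.

\section{The soliton addition and removal maps}\label{s:maps}

\subsection{An algebraic lemma}
A \emph{Blaschke--Potapov product with zeros $\bz$} is a product $B(z)$ of $N$ factors $I-\Pi+b_\zeta(z)\Pi$. Here each $\Pi$ is an orthogonal projection of rank one, and $\zeta$ runs through $\bz$. Put
\[
P(z)=\prod(z-z_j),\qquad P^*(z)=\prod(z-\bar z_j).
\]
Then $P^*B$ is a monic matrix polynomial of degree $N$ with determinant $PP^*$. Its coefficients are fixed by $\#$, because $\Pi^\#=I-\Pi$.

Let $\Omega$ be a smooth open set with compact closure in $\C_+$, let $\Omega^*$ be its reflection in $\R$, and let $\Gamma=\partial(\Omega\cup\Omega^*)$. For a matrix function $W$ on $\Gamma$ define the moments and the block Hankel matrix
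\[
\nu_j=\oint_\Gamma z^jW(z)\,dz,\qquad H=(\nu_{j+k})_{0\le j,k<N}.
\]

\begin{lemma}\label{l:hankel}
Let $G$ be a $2\times2$ matrix function, holomorphic near $\overline\Omega$. Suppose that $\det G$ has $N$ zeros $\bz$ in $\Omega$ and none on $\partial\Omega$. Let $W=G^{-1}$, extended by $W(\bar z)=W(z)^\#$. Then $H$ is invertible. There are unique Blaschke--Potapov products $B,\tilde B$ with zeros $\bz$ such that $BW$ and $W\tilde B$ are holomorphic in $\Omega$. The polynomials
\[
D=P^*B=z^N+\sum_{k<N}D_kz^k,\qquad \tilde D=P^*\tilde B=z^N+\sum_{k<N}\tilde D_kz^k
\]
are determined by
\begin{equation}\label{hankel}
\sum_{k<N}D_k\nu_{k+j}=-\nu_{N+j}=\sum_{k<N}\nu_{j+k}\tilde D_k,\qquad 0\le j<N .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be a zero of $\det G$, and let $\Pi$ project onto a null vector of $G(\zeta)$. Then $G(I-\Pi+b_\zeta\Pi)^{-1}$ is holomorphic, and its determinant has one zero fewer. Iterating, we find $B$. Dividing on the left instead, with $\Pi$ projecting onto a vector orthogonal to the range of $G(\zeta)$, we find $\tilde B$.

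For any $B,\tilde B$ as in the statement, $DW$ and $W\tilde D$ are holomorphic and invertible in $\Omega$. By symmetry the same is true in $\Omega^*$. Cauchy's theorem gives \eqref{hankel}. Uniqueness therefore follows once $H$ is invertible.

A null vector of $H$ is a column polynomial $p$ of degree less than $N$ such that $\oint qWp=0$ for all row polynomials $q$ of degree less than $N$. An arbitrary row polynomial can be written as $q_1D+q_0$ with $\deg q_0<N$, and $DW$ is holomorphic. So $\oint qWp=0$ for all $q$. This forces the principal parts of $Wp$ to vanish. Hence $\tilde D^{-1}p=(W\tilde D)^{-1}Wp$ is holomorphic in $\Omega\cup\Omega^*$, which contains all zeros of $\det\tilde D$. It is thus entire, and it vanishes at infinity. So $p=0$.
\end{proof}

\begin{lemma}\label{l:compact}
Let $u\in\V_\Omega^0$ and $v\in\V_\Omega^N$ satisfy $|a_u|,|a_v|\ge\delta$ on $\partial\Omega$. Then the Hankel matrix of $W=m_um_v^{-1}$ satisfies $|\det H(x)|\ge c(\Omega,N,\delta)>0$ for all $x\in\R$.
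\end{lemma}

\begin{proof}
Consider all pairs $(F_0,F_1)$ of holomorphic matrix functions on $\C_+$ with entries bounded by $1$, whose determinants have modulus at least $\delta$ on $\partial\Omega$ and have $0$, respectively $N$, zeros in $\Omega$. By the theorems of Montel and Rouch\'e this set is compact for locally uniform convergence. On it, the Hankel determinant of $F_0F_1^{-1}$ is continuous, and it is nonzero by Lemma \ref{l:hankel}. By Lemma~\ref{l:jost}b) the set contains $(m_u(x,\cdot),m_v(x,\cdot))$.
\end{proof}

\subsection{The two maps}
Write $w\sim v$ if, for every $x$, the function $m_wm_v^{-1}$ extends to be holomorphic and invertible in $U$. This is an equivalence relation.

\begin{proposition}\label{p:maps}
Let $v\in\V_U^N$ have the eigenvalues $\bz$ in $U$, and choose $\Omega\Subset U$ containing $\bz$.

a) For $u\in\V_U^0$ there is a unique state $w\sim v$ such that $m_w=Bm_u$, where each $B(x,\cdot)$ is a Blaschke--Potapov product with zeros $\bz$. It is $w=\cA(u,v)$, and
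\begin{equation}\label{add}
\cA(\bu,\bv)=\bu+i[J,D_{N-1}],\qquad\text{with }W=m_\bu m_\bv^{-1}.
\end{equation}

b) There is a unique state $u$ such that $m_v=\tilde Bm_u$, with $\tilde B$ of the same kind. It is $u=\cR v$, and
\begin{equation}\label{rem}
\cR\bv=\bv-i[J,\tilde D_{N-1}],\qquad\text{with }W=m_\bv^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness in both parts follows from Lemma \ref{l:hankel}, since the Jost matrix determines the state.

\emph{Existence in a).} By Lemmas \ref{l:compact} and \ref{l:inv}, $H^{-1}$ has entries in $\fA^s$. Hence $D_k\in\fA^s$, and the right side of \eqref{add} is a state $\bw\in H^s$. It is chosen so that the polynomial
\begin{equation}\label{E}
E=D'+iz[J,D]+D\bu-\bw D
\end{equation}
has degree less than $N$ in $z$. From $W'=-iz[J,W]+\bu W-W\bv$ we obtain
\[
EW=(DW)'+iz[J,DW]-\bw DW+DW\bv,
\]
which is holomorphic inside $\Gamma$. So the row of coefficients of $E$ is annihilated by $H$, and $E=0$. This says that $Bm_u$ solves the differential equation in \eqref{jost} for $\bw$.

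As $x\to-\infty$ we have $W\to\diag(1,a_u/a_v)$ on $\partial\Omega$. Lemma \ref{l:hankel}, applied to this limit, gives $B\to\diag(1,b_\bz)$. Likewise $B\to\diag(b_\bz,1)$ as $x\to+\infty$. Therefore $Bm_u=m_w$, and $w\sim v$.

\emph{Existence in b).} Define $\bu$ by \eqref{rem}, and define $E$ by \eqref{E} with $\tilde D,\bv$ in place of $D,\bw$. Then $WE=(W\tilde D)'+iz[J,W\tilde D]+W\tilde D\bu$ is holomorphic, so again $E=0$. The matrix $\tilde B$ has the same limits as $B$ above. Hence $\tilde B^{-1}m_v=m_u$ for $z\notin\bz$.

\emph{Identification with $\mathbf B_\pm$.} Let $Q\in\M_U^N$ have simple eigenvalues $z_j$ and scattering parameters $\kappa_j$. This means that the vectors $\psi_j=e^{-\kappa_j}\psi_l(z_j)+e^{\kappa_j}\psi_r(z_j)$ vanish when they are formed for $Q$. By \cite[Section 4.1]{KT}, $w=\mathbf B_+(u,Q)$ is obtained from $u$ by $N$ transforms \eqref{back} that annihilate the vectors $\psi_j$ formed for $u$. So $m_w=Bm_u$, and $m_w(z_j)$ annihilates the null space of $m_Q(z_j)$. Hence $w\sim Q$, and $w$ is given by \eqref{add}. Both expressions are continuous, so these conclusions persist for multiple eigenvalues. Applying this to $v=\mathbf B_+(\cR v,\cP v)$ gives $v\sim\cP v$ and identifies the state in b) as $\cR v$. It follows that the state in a) is $\mathbf B_+(u,\cP v)$.
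\end{proof}

Uniqueness has several consequences. We have $\cP=\cA(0,\cdot)$. The maps do not change if $U$ is shrunk around $\bz$. If $U$ is the disjoint union of open sets $U_1,U_2$, then with the obvious notation
\begin{equation}\label{comp}
\cR=\cR_2\cR_1,\qquad\cA(u,v)=\cA_2(\cA_1(u,v),v).
\end{equation}
Finally, the maps commute with scaling and modulation.

\section{The regularity of soliton addition and removal}\label{s:reg}

\subsection{The key lemma}
We allow a general algebra $\fA=\fA(\cZ,\cI)$, for use in the next section. Let $\|\cdot\|_*$ be a $\#$-invariant norm on $H^s_\C$. It is assumed equivalent to the usual norm, but the constants in this equivalence play no role.

\begin{lemma}\label{l:key}
Let $u\in\V_\Omega^0$ and $v\in\V_\Omega^N$. Suppose that $m_u,m_v$ are continuous from $\partial\Omega$ to $\fA$, and that for $z\in\partial\Omega$
\begin{gather}
\|m_u\|_\fA+\|m_v\|_\fA+|a_u|^{-1}+|a_v|^{-1}\le M,\label{base}\\
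\|\cG_z(f\bw g)\|_\fA\le M\|f\|_\fA\|\bw\|_*\|g\|_\fA .\label{tri}
\end{gather}
Then there are $c,C$, depending only on $\Omega,N,M$ and the multiplication and inversion bounds of $\fA$, such that the following holds on the complex balls $\|\bu'-\bu\|_*<c$, $\|\bv'-\bv\|_*<c$.
\begin{itemize}
\item[a)] The states in these balls belong to $\V_\Omega^0$ and $\V_\Omega^N$ respectively.
\item[b)] The coefficients $D_{N-1}$, $\tilde D_{N-1}$ in \eqref{add}, \eqref{rem} are holomorphic $\fA$-valued functions, bounded by $C$.
\item[c)] Their derivatives in a direction $\bw$ are sums of at most $C$ integrals over $\Gamma$ of terms $f\,\cG_z(g\bw g')f'$, where $f,f',g,g'$ are independent of $\bw$ and bounded by $C$ in $\fA$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses extend to $\Gamma$ by symmetry. By \eqref{tri}, the Neumann series for $n$ in \eqref{pert} converges in $\fA$ for $\|\bw\|_*<c$, and $\|n-I\|_\fA\lesssim\|\bw\|_*$. Its sum equals $m_\bu^{-1}m_{\bu+\bw}$ for $\bw$ near $0$, by \eqref{tri-s}, and hence on the whole ball by analyticity.

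So $m_{\bu'}$, $m_{\bv'}$ and their inverses are holomorphic with values in $\fA$. They are within $O(c)$ of their values at the centers, uniformly on $\Gamma$. Part a) follows from the argument principle.

The moments $\nu_j$ are likewise holomorphic and move by $O(c)$ in $\fA$. By Lemmas \ref{l:compact} and \ref{l:inv}, $H^{-1}$ is bounded over $\fA$ at the centers. For small $c$ it is then bounded on the balls, and \eqref{hankel} gives b). For c), differentiate \eqref{hankel}, and note that by \eqref{pert} the derivative of $m$ in the direction $\bw$ is $m\,\cG_z(m^{-1}\bw m)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:reg}}
Choose $\Omega$ with $K\subset\Omega\Subset U$. We apply Lemma \ref{l:key} with $\fA=\fA^s$ and the $H^s$ norm. In view of \eqref{tri-s} and Lemma \ref{l:jost}a), only the lower bound on $|a_u|$ and $|a_v|$ needs proof.

The functions $a_u,a_v$ that occur are bounded by $1$, so they form a normal family. No limit of this family vanishes identically, by Lemma \ref{l:jost}c). By Hurwitz's theorem no limit has a zero in the open set $U\setminus K$. Since $\partial\Omega$ is a compact subset of $U\setminus K$, the lower bound follows.

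The commutators in \eqref{add} and \eqref{rem} involve only off-diagonal entries, and these lie in $H^{s+1}$. Since $\cP=\cA(0,\cdot)$, the proof is complete.\qed

\section{Degenerating eigenvalues}\label{s:deg}

In this section $(s,\Lambda)$ is admissible, and implicit constants depend only on $s,\Lambda,N$.

\subsection{Normalized coordinates}
Fix $z_0=\xi+i\lambda\in\C_+$. The substitution
\begin{equation}\label{norm}
u(x)=\lambda e^{-2i\xi x}\tilde u(\lambda x),\qquad z=\xi+\lambda\tilde z
\end{equation}
preserves \eqref{zs}, the $L^1$ norm and the hyperbolic metric of $\C_+$. It moves $z_0$ to $i$. We have
\[
\|u\|_{H^r}=\lambda^{1/2}\jb{z_0}^r\|\tilde u\|_{X^r},\qquad\text{where}\quad \|f\|_{X^r}=\|\omega^r\hat f\|_{L^2},\quad \omega(\eta)=\frac{\jb{\lambda\eta-2\xi}}{\jb{z_0}} .
\]
For off-diagonal matrices we put $\|\bw\|_{X^r}=\|w_{12}\|_{X^r}+\|\overline{w_{21}}\|_{X^r}$. The $\cB$ norm is dilation invariant and multiplication commutes with modulation. So Lemma \ref{l:B} shows that $\cB$ multiplies $X^r$ for $|r|<\frac12$, uniformly in $z_0$.

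\begin{lemma}\label{l:weight}
Let $0\le\sigma<\frac12$. Then $\omega\lesssim\jb\eta$, and
\begin{equation}\label{weight}
\int\omega^{-2\sigma}\jb\eta^{2\sigma-2}\,d\eta\lesssim1,\qquad \omega^{-\sigma}\jb\eta^{-\sigma}+\omega^{-2\sigma}\jb\eta^{-1}\lesssim1+\lambda^{1/2}\jb{z_0}^\sigma .
\end{equation}
In particular, $|\hat h|\le\jb\eta^{-1}$ implies $\|h\|_{X^{\pm\sigma}}\lesssim1$.
\end{lemma}

\begin{proof}
The upper bound on $\omega$ is clear, and $\omega\ge\jb{z_0}^{-1}$. So we may assume $\jb{z_0}\ge10$. Put $\eta_0=2\xi/\lambda$ and $L=\jb{z_0}/\lambda$. Then $L\approx\jb{\eta_0}$ and $\omega\ge|\eta-\eta_0|/L$. Thus $\omega\gtrsim1$ outside the interval $|\eta-\eta_0|\le\frac12\jb{\eta_0}$.

Inside this interval $\jb\eta\approx L$. Its contribution to the integral is therefore $\lesssim L^{2\sigma-1}\le1$. The second expression in \eqref{weight} is $\lesssim\lambda^\sigma+\lambda\jb{z_0}^{2\sigma-1}$ there. This suffices, since $\lambda\le\jb{z_0}$ and $\sigma<\frac12$.
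\end{proof}

\subsection{The size of multisolitons}

\begin{lemma}\label{l:sol}
Let $Q\in\M_\bz$ with $|z_j|\le\Lambda$. Then $\|Q\|_{L^1}\lesssim1$. If $\Lambda<\infty$, then also $\|Q\|_{H^k}\lesssim_k1$ for every $k$. If $u\in\M_{N-1}$ is obtained by removing an eigenvalue $\zeta$ from $Q$ as in \eqref{back}, then
\[
\|Q-u\|_{H^s}\lesssim\mu(\zeta).
\]
\end{lemma}

\begin{proof}
We use induction on $N$, starting from $\M_0=\{0\}$. Write $\zeta=\xi+i\lambda$, $p=2\Pi_{12}$ and $n=\Pi_{11}-\Pi_{22}$. Then $|p|^2+n^2=1$ and $h:=Q-u=2\lambda p$. From \eqref{zs},
\begin{equation}\label{pn}
p'=-2i\xi p-n(2u+h),\qquad n'=2\lambda|p|^2+2\real(u\bar p).
\end{equation}
For $0<\theta<1$, integrate the derivative of $\arcsin(\theta n)$. Since $\sqrt{1-\theta^2n^2}\ge|p|$, we get
\[
\int\frac{2\lambda\theta|p|^2}{\sqrt{1-\theta^2n^2}}\,dx\le\pi+2\|u\|_{L^1}.
\]
Letting $\theta\to1$ gives $\|h\|_{L^1}\le\pi+2\|u\|_{L^1}$. This proves the $L^1$ bound.

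By \eqref{pn}, $\|h'+2i\xi h\|_{L^1}\lesssim\lambda$. So in the coordinates \eqref{norm} with $z_0=\zeta$, the function $h$ is bounded in $W^{1,1}$. For $|s|<\frac12$, Lemma \ref{l:weight} now gives $\|h\|_{H^s}\lesssim\mu(\zeta)$.

If $\Lambda<\infty$, then \eqref{pn} and the inductive bounds for $u$ show that all derivatives of $p$ and $n$ are bounded in $L^\infty$. Hence $\|h\|_{H^{k+1}}\lesssim\|h\|_{H^k}+\lambda$. Also $\|h\|_{L^2}^2\le2\lambda\|h\|_{L^1}$. Therefore $\|h\|_{H^k}\lesssim\lambda^{1/2}\approx\mu(\zeta)$ for every $k$.
\end{proof}

\subsection{One cluster of eigenvalues}

\begin{proposition}\label{p:cluster}
Let $|z_0|\le\Lambda$, and let $\Omega$ be the hyperbolic disc about $z_0$ of radius $2\cdot5^l$, for an integer $0\le l<N$. Let $u,v$ be multisolitons, each with at most $N$ eigenvalues. Assume that these have modulus at most $\Lambda$ and hyperbolic distance at least $1$ from $\partial\Omega$, and that $u$ has none in $\Omega$.

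Then the maps $\cA$ and $\cR$ associated with $\Omega$ extend holomorphically to the balls in $H^s_\C$ of radius $c\min(1,\mu(z_0))$ about $u$ and $v$. Their derivatives are bounded by $C$ on $H^s_\C$. The number of eigenvalues in $\Omega$ is constant among the states of each ball.
\end{proposition}

\begin{proof}
Pass to the coordinates \eqref{norm}. Then $\Omega$ is one of $N$ fixed discs, and $|a_u|,|a_v|\ge\tanh(\frac12)^N$ on $\partial\Omega$. With $\mu=\mu(z_0)$ we take
\[
\|\bw\|_*=(1+\mu)\|\bw\|_{X^s}.
\]
A ball of radius $c$ for this norm is an $H^s$ ball of radius $c\mu/(1+\mu)$ in the original coordinates. By Lemma \ref{l:key}, it suffices to find an algebra $\fA$ that satisfies \eqref{base}, \eqref{tri} and
\begin{equation}\label{lip}
\big\|[f\,\cG_z(g\bw g')f']^{\rm off}\big\|_{X^s}\lesssim\|\bw\|_{X^s}\qquad\text{for $f,f',g,g'$ bounded in $\fA$}.
\end{equation}
Here ``off'' denotes the off-diagonal part. Continuity of $m_u,m_v$ in $z$ follows from \eqref{base}, because they are rational in $z$ with fixed poles.

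\medskip
\emph{Case 1: $|s|<\frac12$.} Let $\sigma=|s|$ and
\[
\fA=\fA(\cB,\cI),\qquad\cI=\cB\cap H^\sigma\cap X^{-\sigma}.
\]
This $\cI$ is an ideal, since $\cB$ multiplies each of the three spaces. It contains $H^{1-\sigma}\cap X^{-\sigma}$. By Lemma~\ref{l:weight} it also contains $W^{1,1}$, uniformly in $z_0$.

The entries of $m_u$ are bounded by $1$, and $\|u\|_{L^1}\lesssim1$. So $m_u^{\rm off}=\cG_z(\bu m_u)^{\rm off}$ is bounded in $L^1$. By \eqref{jost}, so is $m_u'$. The same applies to $v$, and \eqref{base} follows.

Next let $r=\pm s$. Put $\Theta=1$ if $r\le0$, and $\Theta=1+\lambda^{1/2}\jb{z_0}^\sigma$ if $r>0$. Lemma \ref{l:weight} gives
\begin{equation}\label{embed}
\|k\|_{H^{-\sigma}}+\|\jb{\partial_x}^{-1}k\|_{X^{-\sigma}}\lesssim\Theta\|k\|_{X^r}.
\end{equation}
We claim that
\begin{equation}\label{triX}
\|\cG_z(f\bw g)\|_\fA\lesssim\Theta\|f\|_\fA\|\bw\|_{X^r}\|g\|_\fA .
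\end{equation}
There are three kinds of terms in \eqref{entries}.
\begin{itemize}
\item A diagonal term is a product of an element of $H^{-\sigma}$ and an element of $H^\sigma$. Its primitive lies in $\cB$ by Lemma \ref{l:B}.
\item The term $f_{11}w_{12}g_{22}$ lies in $X^r$. By \eqref{embed}, $\cG_z$ maps it into $H^{1-\sigma}\cap X^{-\sigma}$.
\item The term $k=w_{21}f_{12}g_{12}$ lies in $H^{-\sigma}$, so $\cG_z$ maps it into $H^{1-\sigma}$. Moreover
\[
|\hat k(\eta)|\lesssim\jb\eta^\sigma\|w_{21}\|_{H^{-\sigma}}\|f_{12}g_{12}\|_{H^\sigma}.
\]
By the integral bound in \eqref{weight}, its image also lies in $X^{-\sigma}$.
\end{itemize}
This proves \eqref{triX}. Taking $r=s$ gives \eqref{tri}. Taking $r=-\sigma$ gives \eqref{lip} for $s=-\sigma$, since $\cI\subset X^{-\sigma}$.

For $s=\sigma$ we obtain \eqref{lip} by duality. The spaces $X^{\pm\sigma}$ of off-diagonal matrices are dual under the pairing $\int\tr(\Phi\bw)\,dx$. For off-diagonal Schwartz functions $\Phi,\bw$, Fubini's theorem gives
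\[
\int\tr\big(\Phi f\,\cG_z(g\bw g')f'\big)\,dx=\int\tr\big(g'\,\cG_z^t(f'\Phi f)\,g\,\bw\big)\,dx,
\]
where $\cG_z^t$ is the transpose of $\cG_z$. This operator again acts by primitives on the diagonal and by multipliers of size $O(\jb\eta^{-1})$ off the diagonal. So it satisfies \eqref{triX} with $r=-\sigma$. The right side above is therefore $O(\|\Phi\|_{X^{-\sigma}}\|\bw\|_{X^\sigma})$, as required.

\medskip
\emph{Case 2: $s\ge\frac12$.} Now $|z_0|\le\Lambda<\infty$, so $\lambda\lesssim1$ and $\omega\approx\jb{\lambda\eta}$. Let
\[
\|f\|_\cZ=\|f(\lambda\,\cdot)\|_{Z^{s+1}}\approx\|f\|_{L^\infty}+\lambda^{1/2}\|f'\|_{X^s},\qquad\cI=\cZ\cap L^2,\qquad\fA=\fA(\cZ,\cI).
\]
Then $\cZ$ multiplies $X^s$, and $\cI\subset X^s\subset L^2$, all uniformly in $z_0$. The entries of $f\bw g$ lie in $X^s$, and the diagonal ones also lie in $L^1$. Hence $\|\cG_z(f\bw g)\|_\fA\lesssim\|f\|_\fA\|\bw\|_{X^s}\|g\|_\fA$. This gives both \eqref{tri} and \eqref{lip}.

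For \eqref{base}, note that $F(x)=m_u(\lambda x,z)$ solves $F'=-i\lambda z[J,F]+\bu^0F$. Here $u^0$ is the original multisoliton multiplied by $e^{2i\xi x}$, so it is bounded in every $H^k$ by Lemma \ref{l:sol}. By Lemma \ref{l:jost}b), $|F|\lesssim1$ and $\|m_u^{\rm off}\|_{L^2}\lesssim1$, whence $\|F^{\rm off}\|_{L^2}\lesssim\lambda^{-1/2}$. Thus $\|F'\|_{L^2}\lesssim1$. Differentiating the equation gives $\|F'\|_{H^k}\lesssim1$ for all $k$. The same applies to $v$.
\end{proof}

\subsection{Proof of Theorem \ref{t:deg}}
We first group the eigenvalues, using hyperbolic distances. Start with $r=1$, and take all distinct eigenvalues as centers. As long as two centers are within distance $4r$, discard one of them and replace $r$ by $5r$. After at most $N-1$ steps the centers are more than $4r$ apart, and each eigenvalue is within distance $r$ of a center. The discs $\Omega_1,\dots,\Omega_L$ of radius $2r$ about the centers are disjoint. Their boundaries have distance at least $1$ from $\bz$. Let $U$ be their union.

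By \eqref{comp}, $\cR$ and $\cA$ are compositions of the $L\le N$ maps associated with these discs. If we start from $Q$, respectively from $(0,Q)$, every intermediate state is a multisoliton whose eigenvalues are among the $z_j$. So Proposition \ref{p:cluster} applies to each factor. The compositions are therefore holomorphic, with bounded derivative, on complex balls of radius $c\rho$. The same holds for $\cP=\cA(0,\cdot)$. Cauchy's estimates give \eqref{deriv} on smaller balls.

For the chart we use Cartan's argument \cite{Car}. Near $Q$ we have $\cP\circ\cP=\cP$, and $\M_N$ is the set of fixed points of $\cP$. Let $\pi$ be the bounded projection $d\cP(Q)$, and put
\[
\Phi(v)=\pi(\cP v-Q)+(I-\pi)(v-\cP v).
\]
Then $d\Phi(Q)=I$ and $\Phi\circ\cP=\pi\circ\Phi$. By the inverse function theorem, $\Phi$ is a chart with the stated bounds on a ball of radius comparable to $\rho$. It maps $\M_N$ to the range of $\pi$.\qed

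\section{The stability result}\label{s:stab}

\subsection{Proof of Theorem \ref{t:stab}a)}
Let $\eps=\|w(0)-Q\|_{H^s}$. We may assume $\eps>0$. We first show, by induction on $N$, that \eqref{stab} holds with a multisoliton $\tilde Q$ that has \emph{at most} $N$ eigenvalues, all of modulus $\lesssim\Lambda$. For $N=0$ this is \eqref{small}. For $N\ge1$ let $c'$ be a small constant and $\eps_0<c'$.

Suppose first that $\eps\le c'\rho(Q)$. With $U$ as in Theorem \ref{t:deg}, set $u=\cR w$ and $\tilde Q=\cP w$. These are solutions, and $w(t)=\cA(u(t),\tilde Q(t))$. Since $\cR Q=0$, the bounds \eqref{deriv} and \eqref{small} give
\[
\sup_t\|u(t)\|_{H^s}\lesssim\eps .
\]
The eigenvalues of $\tilde Q$ lie in $U$, hence within a bounded hyperbolic distance of $\bz$. So they have modulus $\lesssim\Lambda$, and $\rho(\tilde Q(t))\gtrsim\rho(Q)$. If $c'$ is small we may apply Theorem \ref{t:deg} at $\tilde Q(t)$, with $\Lambda$ enlarged by a constant factor. The map $\cA$ does not depend on the choice of neighborhood, so
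\[
\|w(t)-\tilde Q(t)\|_{H^s}=\|\cA(u(t),\tilde Q(t))-\cA(0,\tilde Q(t))\|_{H^s}\lesssim\eps .
\]

Suppose next that $\eps>c'\rho(Q)$. Then $\rho(Q)<1$, so $\mu(z_j)<\eps/c'$ for some $j$. Lemma \ref{l:sol} provides $Q'\in\M_{N-1}$, with the remaining eigenvalues, such that $\|w(0)-Q'\|_{H^s}\lesssim\eps$. If $\eps_0$ is small, the induction hypothesis applies.

It remains to restore the number of solitons. Suppose $\tilde Q$ has fewer than $N$ eigenvalues. Choose $\zeta$ with $|\zeta|\le\Lambda$ and $\mu(\zeta)\le\eps$ that is not one of them, and a one-soliton solution $q$ with eigenvalue $\zeta$. Taking for $U$ a small disc about $\zeta$, we obtain a multisoliton solution $\cA(\tilde Q,q)$ with one more eigenvalue. By uniqueness in Proposition \ref{p:maps}b), removing $\zeta$ from it as in \eqref{back} returns $\tilde Q$. So it stays within $O(\eps)$ of $\tilde Q$, by Lemma \ref{l:sol}. We repeat this at most $N$ times.\qed

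\subsection{Proof of Theorem \ref{t:stab}b)}
Write $Q_\lambda=2\lambda\sech(2\lambda x)$. Take $w(0)=Q_\lambda+\eps g$, where $g$ is a real Schwartz function, $\lambda$ is fixed and $\eps\to0$.

By \eqref{pert}, the derivative of $a$ in the direction $g$ is $\int g\,(m_{11}m_{12}+m_{21}m_{22})\,dx$. At $z=i\lambda$ we have $m=I-\Pi$ with $\Pi_{12}=Q_\lambda/(4\lambda)$, so this derivative equals $-\frac1{4\lambda}\int Q_\lambda g$. Also $\partial_za(i\lambda)=1/(2i\lambda)$, and the spectrum of a real-valued state is symmetric about the imaginary axis. Hence the eigenvalue of $w$ near $i\lambda$ is $i\lambda_\eps$, with
\[
\lambda_\eps=\lambda+\frac\eps2\int Q_\lambda g\,dx+O(\eps^2).
\]

By the first case of the preceding proof, $w$ stays within $O_\lambda(\eps)$ of the soliton solution $\cP w$, whose eigenvalue is $i\lambda_\eps$. If $\tilde Q$ satisfies \eqref{stab}, then the two soliton solutions $\tilde Q$ and $\cP w$ stay close for all time. So they have the same speed, and their phases at the center rotate at the same rate. For an eigenvalue $\alpha+i\beta$, the speed and the rate are
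\[
\big(-4\alpha,\ 4(\alpha^2+\beta^2)\big)\ \text{ for NLS},\qquad\big(4\beta^2-12\alpha^2,\ 16\alpha(\alpha^2+\beta^2)\big)\ \text{ for mKdV}.
\]
In both cases it follows that the eigenvalue of $\tilde Q$ is $i\lambda_\eps$.

Thus $\tilde Q(0)$ is $Q_{\lambda_\eps}$ up to a translation and a phase. Since $\hat Q_\lambda(k)=\pi\sech(\frac{\pi k}{4\lambda})$ is positive,
\[
\|Q_{\lambda_\eps}-Q_\lambda\|_{H^s}\le\|\tilde Q(0)-Q_\lambda\|_{H^s}\le(C+1)\,\eps\,\|g\|_{H^s}.
\]
Divide by $\eps$, let $\eps\to0$, and optimize in $g$. This gives
\[
C+1\ge\tfrac12\|Q_\lambda\|_{H^{-s}}\|\partial_\lambda Q_\lambda\|_{H^s}.
\]
The last factor is comparable to $\lambda^{s-1/2}$. The norm $\|Q_\lambda\|_{H^{-s}}$ is comparable to $1$ if $s>\frac12$, and to $(\log\lambda)^{1/2}$ if $s=\frac12$.\qed

\subsection{Proof of Corollary \ref{c:large}}
The eigenvalues are conserved and the orbits are bounded. So $v_1(t),v_2(t)$ satisfy the hypotheses of Theorem \ref{t:reg} with a fixed $R$. After enlarging $R$, so do $u_j(t)$ and $Q_j(t)$. On such sets the maps $\cA,\cR,\cP$ are Lipschitz. For points at distance less than $\rho/2$ this follows from Cauchy's estimates, and for other points from boundedness. Since $v_j=\cA(u_j,Q_j)$, both inequalities follow.\qed

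\section{Nearly double eigenvalues}\label{s:fol}

We prove Theorem \ref{t:fol}. The classical two-soliton formula \cite{Hir} shows that the smooth curve
\[
\gamma(\tau)=2\partial_x\arctan f,\qquad f=\frac{\delta\sinh2x}{\cosh(2\delta x+\tau)},\qquad\tau\in\R,
\]
lies in $\M_\bz$ for $\bz=(i(1+\delta),i(1-\delta))$. The map $\iota v(x)=\overline{v(-x)}$ is a real linear isometric involution of $H^s$, and $\iota\gamma(\tau)=\gamma(-\tau)$. So $\iota$ fixes both $Q=\gamma(0)$ and $\ddot\gamma(0)$.

The leaf $\M_\bz$ is parametrized by the first four flows of the hierarchy \cite[Section 6.1]{KT}. Its tangent space at $Q$ is therefore spanned by
\[
iQ,\qquad Q_x,\qquad i(Q_{xx}+2|Q|^2Q),\qquad Q_{xxx}+6|Q|^2Q_x .
\]
Each of these vectors changes sign under $\iota$. Hence $\ddot\gamma(0)$ is normal to $\M_\bz$. The second fundamental form at $Q$ thus has norm at least $\|\ddot\gamma(0)\|_{H^s}/\|\dot\gamma(0)\|_{H^s}^2$.

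At $\tau=0$ put $F=f/(1+f^2)$. Then
\[
\dot\gamma(0)=-2\partial_x\big(F\tanh2\delta x\big),\qquad
\ddot\gamma(0)=2\partial_x\Big(-F\sech^22\delta x+F\,\frac{1-f^2}{1+f^2}\tanh^22\delta x\Big).
\]
For $x>0$ we have $(\log f)'\ge1$. Let $x_\delta$ be the positive point where $f=1$, so that $x_\delta=\frac12\log(2/\delta)+o(1)$. Then $F$ and each of its derivatives are $O(e^{-||x|-x_\delta|})$, uniformly in $\delta$. It follows that
\[
\|\dot\gamma(0)\|_{H^s}\lesssim\delta\log(1/\delta).
\]
On the other hand, $f(x_\delta+y)\to e^{2y}$ in $C^\infty_{\rm loc}$ as $\delta\to0$. Hence $\ddot\gamma(0)(x_\delta+y)\to-\partial_y\sech2y$ locally uniformly. Testing against a fixed bump function centered near $x_\delta$ gives $\|\ddot\gamma(0)\|_{H^s}\gtrsim1$. This proves the theorem.\qed

\end{document}
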